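\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\PSL}{{\rm PSL}}\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}\newcommand{\GL}{{\rm GL}}
\newcommand{\PSU}{{\rm PSU}}\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GaL}{\Gamma{\rm L}}\newcommand{\PGaL}{{\rm P}\Gamma{\rm L}}
\newcommand{\PSiL}{{\rm P}\Sigma{\rm L}}
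\newcommand{\Pic}{{\rm Pic}\,}\newcommand{\Fix}{{\rm Fix}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ep}{\varepsilon}

\title{Norm one tori and Hasse norm principle: Degree $4p$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/k$ be a separable field extension of degree $4p$, where $p$ is an odd prime, and let $X$ be a smooth $k$-compactification of its norm one torus. For $p=3$, Hoshi, Kanai and Yamasaki determined $H^1(k,\Pic\overline{X})$ and the validity of the Hasse norm principle by computer. We do this for every $p\geq 5$, with no hypothesis on the Galois group. The $2$-primary part always has order at most $4$. We also show that no such bound holds in degree $4m$ with $m$ odd: there every finite abelian group of exponent dividing $4$ is the $2$-primary part of the obstruction to the Hasse norm principle for some number field.
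\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $K/k$ be a finite separable field extension with Galois closure $L/k$. Put $G={\rm Gal}(L/k)$ and $H={\rm Gal}(L/K)$, and view $G$ as a transitive permutation group on $\Omega=G/H$. Let $T=R^{(1)}_{K/k}(\bG_m)$ be the norm one torus and $X$ a smooth $k$-compactification of $T$. Over a global field, the group $H^1(k,\Pic\overline{X})$ controls both the defect $A(T)$ of weak approximation and the group $\Sha(T)$, which vanishes exactly when the Hasse norm principle holds for $K/k$ (see Section \ref{S2}).

These groups are known for all extensions of prime degree (Bartels \cite{Bar81}), of degree $4$ (Kunyavskii \cite{Kun84}), of degree $6$ (Drakokhrust and Platonov \cite{DP87}) and of prime squared degree (Oki \cite{OkiB}). Hoshi, Kanai and Yamasaki \cite{HKY22}, \cite{HKY23} settled the remaining degrees up to $15$ by computer. In degree $12$ they found $64$ groups with $H^1(k,\Pic\overline{X})\neq0$ \cite{HKY23}. The Hasse norm principle is also known in degree $2p$ when $2p-1$ is not a prime power (see the account in \cite[Section 1]{DNTW}). In degree $4p$, Oki \cite{OkiA} solved the problem under the hypothesis that $G$ has a normal Sylow $p$-subgroup. We remove this hypothesis.

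Let $[K:k]=4p$ with $p\geq5$ prime. Let $N$ be the subgroup of $G$ generated by the elements of order $p$. It has one, two or four orbits on $\Omega$. Let $G^+$ be the subgroup of $G$ preserving each of them. For a $G$-set $Y$, we write $G^Y$ for the permutation group induced on $Y$.

\begin{theorem}\label{thmain1}
Let $k$ be a field, $p\geq5$ a prime and $K/k$ a separable extension of degree $4p$. Then $H^1(k,\Pic\overline{X})\neq0$ if and only if the permutation group $G$ appears in Table $1$, and $H^1(k,\Pic\overline{X})$ is then the group given there.
\end{theorem}

In Table $1$, $D_n$ is dihedral of order $2n$, $V_4=C_2\times C_2$, $q$ is a prime power, and $\PSiL_2(q)=\PSL_2(q)\rtimes{\rm Aut}(\bF_q)$. Row 11 uses the following groups. Call \emph{triples} the translates of $\{-1,0,1\}$ in $\bZ/5\bZ$ if $p=5$, and the translates of $\{1,2,4\}$ in $\bZ/7\bZ$ if $p=7$. Let $W_p$ be the group of signed permutation matrices of size $p$ which have an even number of entries $-1$ and permute the triples. It acts on the $4p$ lines of $\bR^p$ spanned by the vectors $\pm e_a\pm e_b\pm e_c$, where $\{a,b,c\}$ is a triple. The subgroups $2^4$ and $2^6$ consist of all diagonal matrices in $W_5$ and $W_7$. The subgroup $2^3$ is generated by the sign changes on the translates of $\{0,1,2,4\}$. The groups $C_5$, $D_5$, $C_7$, $C_7\rtimes C_3$ consist of the matrices of affine permutations. Finally, $W_7^\circ$ is the group of order $1344$ of signed permutations which are automorphisms of the octonions, where $e_{a+1}e_{a+2}=e_{a+4}$.

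\begin{table}[ht]
\centering\small
Table $1$: the groups $G$ of degree $4p$, $p\geq5$, with $H^1(k,\Pic\overline{X})\neq0$\\[2mm]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rl>{\raggedright\arraybackslash}p{7.3cm}l}
 & $p$ & $G$ & $H^1$\\\hline
1 & any & $N$ has four orbits, and $G$ induces $V_4$ or $A_4$ on the set of them & $\bZ/2\bZ$\\
2 & $1\bmod 4$ & $\bF_p^2\rtimes\langle\diag(-1,\sqrt{-1})\rangle$, with $H$ a non-invariant line of $\bF_p^2$ & $\bZ/p\bZ$\\
3 & any & $N$ has two orbits, and there is a system $Y$ of blocks of size $4$ such that $G^Y$ is solvable, the stabilizer of a block induces $D_4$ on it, and the kernel of $G\to G^Y$ induces a regular group on it & $\bZ/2\bZ$\\
4 & $4p=q+1$ & $\PSL_2(q)\leq G\leq\PSiL_2(q)$ on $\bP^1(\bF_q)$ & $\bZ/2\bZ$\\
5 & $2p=q+1$ & $\PSL_2(q)\rtimes\Phi$ on $(\bF_q^2\setminus0)/\bF_q^{\times2}$, where $\Phi\leq{\rm Aut}(\bF_q)$ fixes $\sqrt{-1}$ & $\bZ/2\bZ$\\
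6 & $2p=q+1$ & there is a system $Z\simeq\bP^1(\bF_q)$ of blocks of size $2$ with $\PSL_2(q)\leq(G^+)^Z\leq\PSiL_2(q)$, and $N$ is not both simple and transitive & $\bZ/2\bZ$\\
7 & $5$ & there is a system $Z$ of blocks of size $2$ with $(G^+)^Z\simeq A_5$, and $N$ is not both simple and transitive & $\bZ/2\bZ$\\
8 & $5$ & $A_5$, with $H=C_3$ & $\bZ/2\bZ$\\
9 & $5$ & $\bF_{16}\rtimes C_5$, with $H=\bF_4$ & $(\bZ/2\bZ)^{\oplus2}$\\
10 & $5$ & $(\bF_{16}\rtimes C_5)\times\bF_2$, with $H=\{(u,u+u^4)\mid u+u^4\in\bF_2\}$ & $\bZ/2\bZ$\\
11 & $5$, $7$ & $2^4\rtimes C_5$, $W_5=2^4\rtimes D_5$; $2^3\rtimes C_7$, $2^3\rtimes(C_7\rtimes C_3)$, $2^6\rtimes C_7$, $2^6\rtimes(C_7\rtimes C_3)$, $W_7^\circ$, $W_7$ & $\bZ/2\bZ$\\
12 & $7$ & $\PSL_3(2)$ with $H=S_3$; $\PSL_2(8)$, $\PGaL_2(8)$ & $\bZ/2\bZ$\\
13 & $7$ & $\PSU_3(3)$ & $\bZ/4\bZ$\\
14 & $7$ & $\PSU_3(3)\rtimes C_2$, $\Sp_6(2)$ & $\bZ/2\bZ$\\\hline
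\end{tabular}
\end{table}

\begin{remark}
Row 2, and the groups of row 1 with a normal Sylow $p$-subgroup, are due to Oki \cite{OkiA}. The cases $G\simeq A_5,S_5,A_6$ are covered by Macedo and Newton \cite{MN22}.

Row 3 occurs for every $p$. Let $D_4$ act on $\bF_p\times\{1,2,3,4\}$, naturally on the second factor and by $\pm1$, with kernel $C_4$, on the first. Adjoin the translations of $\bF_p$ and the elements of $Z(D_4)^p$ with an even number of nontrivial coordinates. The resulting group of order $2^{p+2}p$ is in row 3.
\end{remark}

Combining Theorem \ref{thmain1} with \cite[Theorem 1.1]{HKY23}, we obtain:

\begin{corollary}
Let $p$ be an odd prime. The groups that occur as $H^1(k,\Pic\overline{X})$ in degree $4p$ are $0$ and $\bZ/2\bZ$, together with $\bZ/p\bZ$ if $p\equiv1\pmod4$, with $(\bZ/2\bZ)^{\oplus2}$ if $p=3,5$, and with $\bZ/4\bZ$ if $p=3,7$.
\end{corollary}

Our second theorem is the criterion for the Hasse norm principle. Only ramified places matter in it. We write $\Fix(g)$ for the set of fixed points of $g$ on $\Omega$.

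\begin{theorem}\label{thmain2}
In Theorem \ref{thmain1}, let $k$ be a global field, and let $G_v\leq G$ be a decomposition group at a place $v$. If $G$ is not in Table $1$, then $A(T)=\Sha(T)=0$.

{\rm (a)} For the rows in Table $2$-$1$, we have $\Sha(T)=0$ and $A(T)\simeq H^1(k,\Pic\overline{X})$ if some $G_v$ satisfies the stated condition. Otherwise $A(T)=0$ and $\Sha(T)\simeq H^1(k,\Pic\overline{X})$.

{\rm (b)} For the other rows, Table $2$-$2$ gives a group $\widetilde{G}$ mapping onto $G$, and generators of a group $\mathcal{X}\simeq H^1(k,\Pic\overline{X})$ of class functions on $\{g\in\widetilde{G}\mid\Fix(g)\neq\emptyset\}$. Let $\widetilde{G}_v$ be the preimage of $G_v$, and let $\mathcal{X}_0$ consist of the $\chi\in\mathcal{X}$ which, for every $v$, agree on $\widetilde{G}_v$ with a homomorphism $\widetilde{G}_v\to\bC^\times$. Then $\Sha(T)$ is dual to $\mathcal{X}_0$ and $A(T)$ is dual to $\mathcal{X}/\mathcal{X}_0$.
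\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
Table $2$-$1$\\[1mm]
\begin{tabular}{l>{\raggedright\arraybackslash}p{10cm}}
Row & Condition on $G_v$\\\hline
1 & the image of $G_v$ in $A_4$ contains $V_4$\\
2 & $p^2$ divides $|G_v|$\\
3 & a Sylow $2$-subgroup of $G_v$ contains elements $g,h$ with $|\Fix(g)|=2$, $|\Fix(h)|\geq4$ and $\Fix(g)\cap\Fix(h)=\emptyset$\\
4, 8, 12 & $V_4\leq G_v$\\\hline
\end{tabular}\\[4mm]
Table $2$-$2$\\[1mm]
\begin{tabular}{ll>{\raggedright\arraybackslash}p{7.2cm}}
Row & $\widetilde{G}$ & Generators $\chi$ of $\mathcal{X}$\\\hline
5 & $\SL_2(q)\rtimes\Phi$ & $\chi(g)=\lambda^{(q-1)/4}$ if $gu=\lambda u$, $u\neq0$, $\lambda\in\bF_q^{\times2}$\\
6 & $G\times_{\PGaL_2(q)}\GaL_2(q)$ & $\chi(g)=\lambda^{(q-1)/2}$ if $g$ fixes a point of the block $\langle u\rangle$ and $gu=\lambda u$\\
7 & $G$ & $\chi(g)=-1$ if $g$ has order $2$ on $Z$, and $1$ otherwise\\
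9 & $G$ & the characters of $H$\\
10 & $G$ & one character of $H$ whose kernel meets $\bF_4$ in $\bF_2$\\
11, 14 & $G$ & the eigenvalue on a fixed line; in row 14, $\Omega$ is the set of $28$ lines spanned by the minimal vectors of $E_7^*$, and $\Sp_6(2)=W(E_7)\cap\SL_7(\bR)$\\
13 & $G$ & one character of $H$ of order $4$\\\hline
\end{tabular}
\end{table}

In every degree $4p$ the $2$-primary part of $\Sha(T)$ thus has order at most $4$. One may hope for the same bound in every degree $4m$ with $m$ odd. Likewise, Oki \cite{OkiA} showed that the $\ell$-primary part has order at most $\ell$ if the prime $\ell$ divides $[K:k]$ exactly once and $G$ has a normal Sylow $\ell$-subgroup, and one may hope to drop the last hypothesis. Both hopes fail. The $\ell$-part of the degree bounds the exponent and nothing else.

\begin{theorem}\label{thmain3}
Let $\ell$ be a prime, $a\geq1$, and $\mathcal{A}$ a finite abelian $\ell$-group. There is a number field $K$ such that $\ell^a$ exactly divides $[K:\bQ]$ and the $\ell$-primary part of $\Sha(R^{(1)}_{K/\bQ}(\bG_m))$ is isomorphic to $\mathcal{A}$ if and only if $\ell^a\mathcal{A}=0$. The Galois closure of $K$ can then be taken solvable.
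\end{theorem}

No computer calculation is used. Theorems \ref{thmain1} and \ref{thmain2} depend on the classification of finite simple groups through Theorem \ref{thlist}.

Section \ref{S2} recalls the reduction to group cohomology. Section \ref{S3} describes the relevant classes by monomial representations, and Section \ref{S4} treats the groups of degree $2p$ that we need. Theorems \ref{thmain1}, \ref{thmain2} and \ref{thmain3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}.

\section{Norm one tori and Hasse norm principle}\label{S2}

Let a finite group $G$ act on a finite nonempty set $\Omega$, not necessarily transitively or faithfully. Put $J_\Omega=\bZ[\Omega]/\bZ\sum_{x\in\Omega}x$ and
\[
B(G,\Omega)={\rm Ker}\Big\{H^2(G,J_\Omega)\xrightarrow{\rm res}\prod_{g\in G}H^2(\langle g\rangle,J_\Omega)\Big\}.
\]
We write $B_\ell(G,\Omega)$ for its $\ell$-primary part.

\begin{theorem}[{\cite[Proposition 9.5]{CTS87}, \cite{Ono63}, \cite[Section 6.3]{PR94}, \cite[Section 11.6]{Vos98}}]\label{thred}
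With the notation of Section \ref{S1}, $H^1(k,\Pic\overline{X})\simeq B(G,G/H)$. Let $k$ be a global field, and let $B^0\leq B(G,G/H)$ consist of the classes which vanish on every $G_v$. Then $\Sha(T)$ is dual to $B^0$, and $A(T)$ is dual to $B(G,G/H)/B^0$. Moreover $\Sha(T)\simeq(k^\times\cap N_{K/k}\mathbb{A}_K^\times)/N_{K/k}K^\times$.
\end{theorem}

\begin{theorem}[{Kunyavskii \cite{Kun84}}]\label{thKun}
Let $G$ be a transitive group of degree $4$. Then $B(G,\Omega)\simeq\bZ/2\bZ$ if $G=V_4$ or $A_4$, and $B(G,\Omega)=0$ otherwise. In the first case the nonzero class is nonzero on $D\leq G$ if and only if $V_4\leq D$.
\end{theorem}

\section{Coherent monomial representations}\label{S3}

The following description is a variant of those by central extensions in \cite{Dra89} and \cite[Section 2.3]{HWW}. It is close to the cohomology of two-graphs \cite{Cam77}.

Fix a prime $\ell$, and let $\mu\leq\bC^\times$ be the group of roots of unity of $\ell$-power order. When we discuss $B_\ell$, a \emph{character} is a homomorphism to $\mu$. The $\ell$-primary part of $H^2(G,J_\Omega)$ is $H^1(G,\mu^\Omega/\mu)$. This group classifies, up to diagonal conjugation, the lifts of $G\to{\rm Sym}(\Omega)$ to monomial matrices over $\mu$ modulo scalars. Equivalently, it classifies \emph{pairs} $(E,\chi)$, where $1\to\mu\to E\to G\to1$ is a central extension and $\chi=(\chi_x)_{x\in\Omega}$ is a conjugation-equivariant family of characters of the stabilizers $E_x$, each the identity on $\mu$. Here $\chi_x$ is the action on the coordinate line at $x$. A pair is trivial if and only if one character of $E$ restricts to every $\chi_x$.

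Call the pair \emph{coherent} if $\chi_x=\chi_{x'}$ on $E_{xx'}=E_x\cap E_{x'}$ for all $x,x'$. Suppose that $G$ is transitive and $E$ splits. Then the class is given by a character $\chi$ of a point stabilizer $H$, and we denote it by $[\chi]$. It is zero if and only if $\chi$ extends to $G$. It is coherent if and only if $\chi$ takes equal values on $G$-conjugate elements of $H$.

The product of the nonzero matrix entries is a character of $E$, the \emph{transfer}
\[
\tau(e)=\prod\chi_x(e^j).
\]
The product runs over the cycles of $e$ on $\Omega$, with $x$ a point and $j$ the length of the cycle. On $\mu$ we have $\tau(t)=t^{|\Omega|}$. Hence $E$ splits if $\ell\nmid|\Omega|$.

\begin{lemma}\label{lemcoh}
{\rm (i)} $B_\ell(G,\Omega)$ is the group of coherent classes.

{\rm (ii)} It depends only on $G^\Omega$, and it is zero if $G^\Omega$ is cyclic or fixes a point.

{\rm (iii)} If all fibres of a $G$-map $\Omega\to\Omega'$ have the same size $m$, prime to $\ell$, then pull-back is an isomorphism $B_\ell(G,\Omega')\to B_\ell(G,\Omega)$. In particular $B_\ell(G,\Omega)=0$ if $\ell\nmid|\Omega|$.

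{\rm (iv)} For a coherent pair, if $g\in G$ fixes a point and commutes with $h\in G$, then the lifts of $g$ and $h$ to $E$ commute.

{\rm (v)} If $G$ is $3$-transitive, then $B_\ell(G,\Omega)=0$.

{\rm (vi)} If $N\lhd G$ has no nontrivial character, then the following sequence of $\ell$-primary parts is exact:
\[
0\to H^2(G/N,J_{\Omega/N})_\ell\to H^2(G,J_\Omega)_\ell\to H^2(N,J_\Omega)_\ell.
\]
\end{lemma}

\begin{proof}
(i) A pair which is trivial on all cyclic subgroups is clearly coherent. For the converse it suffices to show that a coherent pair on a cyclic $\ell$-group is trivial. There $E$ is abelian and the stabilizers are nested. Any extension to $E$ of the character of the largest stabilizer extends all the $\chi_x$.

(ii) By coherence, an element acting trivially on $\Omega$ gives a scalar matrix. If $G$ fixes $x$, then $\chi_x$ extends all the $\chi_{x'}$.

(iii) The natural maps $J_{\Omega'}\to J_\Omega\to J_{\Omega'}$ compose to multiplication by $m$. The composite in the other order replaces $\chi_x$ by the transfer over the fibre of $x$, which is $\chi_x^m$ by coherence.

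(iv) Let $\tilde g,\tilde h$ be lifts and let $g$ fix $x$. Then $\chi_{hx}(\tilde h\tilde g\tilde h^{-1})=\chi_x(\tilde g)=\chi_{hx}(\tilde g)$.

(v) By coherence there is an $E$-equivariant family of isomorphisms $\phi_{xx'}$ between distinct coordinate lines. By $3$-transitivity, $\phi_{x'x''}\phi_{xx'}=c\,\phi_{xx''}$ for distinct $x,x',x''$, with $c$ constant. Rescale so that $c=1$. Then also $\phi_{x'x}\phi_{xx'}=1$. So all the lines are identified with a single line, on which $E$ acts by a character extending every $\chi_x$.

(vi) This is the inflation-restriction sequence, because $(\mu^\Omega/\mu)^N=\mu^{\Omega/N}/\mu$.
\end{proof}

Now let $\ell=2$, and let $G$ be a transitive permutation group with a system $Z$ of blocks of size $2$. Let $\ep_z:G_z\to\{\pm1\}$ be the action on $z\in Z$, and let $M$ be the kernel of $G\to G^Z$. Write $z\sim w$ if $\ep_z=\ep_w$ on $M$. This is a $G$-invariant equivalence relation.

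Let $(E,\chi)$ be a coherent pair on $\Omega$. For $x\in z$, the character $\chi_x$ is $E_z$-invariant, so it has two extensions $\psi_z$ and $\psi_z\ep_z$ to $E_z$. Choosing one equivariantly, we see that $(E,\chi)$ is the pull-back of a pair $(E,\psi)$ on $Z$. The coherence of $\chi$ says that
\begin{equation}\label{eqpsi}
\psi_z/\psi_w\in\langle\ep_z,\ep_w\rangle\quad\text{on }G_{zw}.
\end{equation}
The kernel of pull-back from $Z$ to $\Omega$ is generated by $[\ep]$. So $B_2(G,Z)\to B_2(G,\Omega)$ is injective if $\ep$ is not coherent.

\begin{lemma}\label{lemtwo}
{\rm (i)} Suppose that $G^Z$ is $2$-transitive and $\ep$ is not coherent. Then $\ep_z,\ep_w$ are independent on $G_{zw}$ for $z\neq w$, and $B_2(G,Z)\simeq B_2(G,\Omega)$.

{\rm (ii)} Suppose that $\sim$ has at least four classes. Then $\psi$ can be chosen so that $\psi_z=\psi_w$ on $E_{zw}$ whenever $z\not\sim w$. If $\sim$ is equality, then $B_2(G,Z)\simeq B_2(G,\Omega)$.
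\end{lemma}

\begin{proof}
(i) On $G_{zw}$ the characters $\ep_z,\ep_w$ are distinct, and they are interchanged by an element which swaps $z$ and $w$. So they are independent. That element inverts $\psi_z/\psi_w$, and hence fixes it by \eqref{eqpsi}. Thus $\psi_z/\psi_w$ is $1$ or $\ep_z\ep_w$, and either $\psi$ or $\psi\ep$ is coherent.

(ii) Restrict $\{\psi_z,\psi_z\ep_z\}$ to the preimage of $M$. We get two-element sets which meet pairwise by \eqref{eqpsi}, and at least four of them are distinct. So they have a unique common element. Choose $\psi_z$ to extend it. If $z\not\sim w$, then $\ep_z,\ep_w$ are independent on $M$, while $\psi_z/\psi_w$ is trivial on $M$. Now apply \eqref{eqpsi}.
\end{proof}

\section{Transitive groups of degree $p$, $2p$ and $4p$}\label{S4}

\begin{theorem}[{Liebeck and Saxl \cite{LS85}; see also \cite[Sections 3.5 and 7.7]{DM96}, \cite{KM08}}]\label{thlist}
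Let $p\geq5$ be a prime.

{\rm (i)} A transitive group of degree $p$ generated by elements of order $p$ is $C_p$ or one of the $2$-transitive simple groups $A_p$, $\PSL_2(11)$, $M_{11}$, $M_{23}$, $\PSL_d(r)$ with $p=(r^d-1)/(r-1)$.

{\rm (ii)} A primitive group of degree $2p$ has socle $A_{2p}$, $M_{22}$, $\PSL_2(2p-1)$ on the projective line, or $A_5$ on ten pairs.

{\rm (iii)} A primitive group of degree $4p$ has socle $A_{4p}$, $\PSL_2(4p-1)$ on the projective line, one of $\PSL_3(2)$, $\PSL_2(8)$, $\PSU_3(3)$, $A_8$, $\Sp_6(2)$ of degree $28$, $\PSL_3(3)$ of degree $52$, or $\PSL_2(16)$ of degree $68$.
\end{theorem}

In (ii) and (iii) the socle has index prime to $p$, and its order is divisible by $p^2$ only if it is $A_{2p}$ or $A_{4p}$. We take Schur multipliers, automorphism groups and character degrees from \cite{ATLAS}.

In the rest of this section $\ell=2$. A group generated by elements of order $p$ then has no nontrivial character. It also acts trivially on every set with at most four elements.

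\begin{lemma}\label{lemprim}
{\rm (i)} Let $q\geq5$ be odd, and let $\PSL_2(q)\leq G\leq\PGaL_2(q)$ act on $Z=\bP^1(\bF_q)$. Put $\eta_{\langle u\rangle}(g)=\lambda^{(q-1)/2}$ for $g\in\GaL_2(q)$ with $gu=\lambda u$. This defines a class $[\eta]\in H^2(G,J_Z)$. If $G\leq\PSiL_2(q)$, then $B_2(G,Z)=\langle[\eta]\rangle\simeq\bZ/2\bZ$. Otherwise $B_2(G,Z)=0$.

{\rm (ii)} Let $Z$ be the set of ten pairs in $\{1,\dots,5\}$, and let $\eta_z$ be the sign of the action on $z$. Then $B_2(A_5,Z)=\langle[\eta]\rangle\simeq\bZ/2\bZ$ and $B_2(S_5,Z)=0$.

{\rm (iii)} All other primitive groups of degree $2p$ have $B_2=0$.
\end{lemma}

\begin{proof}
(i) Scalars act by scalar matrices, so $[\eta]$ is defined. The $2$-part of the Schur multiplier of $\PSL_2(q)$ comes from $\SL_2(q)$. So the classes for $\PSL_2(q)$ correspond to the characters of a Borel subgroup of $\SL_2(q)$, that is, to the characters $\xi$ of $\bF_q^\times$. The elements $\diag(\lambda,\lambda^{-1})$ show that $\xi$ is coherent exactly when $\xi^2=1$.

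For general $G$, Lemma \ref{lemcoh} (vi) shows that $[\eta]$ is the only nonzero class that can be coherent. It is coherent if and only if $\lambda\lambda'$ is a square for each element $\diag(\lambda,\lambda')\phi$ over $G$, where $\phi\in{\rm Aut}(\bF_q)$. This means $G\leq\PSiL_2(q)$.

(ii) The involutions of $A_5$ have fixed points, and $V_4$ lifts to a quaternion group in $\SL_2(5)$. So $E$ splits by Lemma \ref{lemcoh} (iv). The stabilizer is $S_3$, and its sign character $\eta$ is coherent. For $S_5$, the element $(1\,2)$ shows that $\eta$ is not coherent, and Lemma \ref{lemcoh} (vi) applies.

(iii) The remaining groups are $3$-transitive.
\end{proof}

\begin{lemma}\label{lemimp}
Let $N$ be transitive and imprimitive of degree $2p$, and generated by elements of order $p$. Then $N$ has a unique system $Z$ of blocks of size $2$, the character $\ep$ is not coherent on $Z$, and $B_2(N,\Omega)=0$. If $N^Z=C_p$, the characters $\ep_z|_M$ are distinct and nontrivial.
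\end{lemma}

\begin{proof}
There are no blocks of size $p$. A block of size $2$ through $x$ lies in the fixed set of $N_x$. That set is a block, and it is not $\Omega$, since a group of order $2p$ has a nontrivial character. This gives uniqueness.

We have $B_2(N,Z)=0$ by Lemma \ref{lemcoh} (iii). If $\ep$ were coherent, it would therefore extend to $N$ and be trivial, which is absurd. If $N^Z$ is $2$-transitive, apply Lemma \ref{lemtwo} (i). If $N^Z=C_p$, then $N_{zw}=M$, so $\sim$ has more than one class. Hence $\sim$ is equality, and Lemma \ref{lemtwo} (ii) applies.
\end{proof}

\section{Proof of Theorem \ref{thmain1}}\label{S5}

By Theorem \ref{thred} and Lemma \ref{lemcoh} (iii), we must compute $B_p(G,\Omega)$ and $B_2(G,\Omega)$. Part (1) treats $B_p$. Parts (2)--(5) treat $B_2$, according to the structure of $N$.

\subsection*{(1) The $p$-primary part}

A Sylow $p$-subgroup $P$ of $G$ is elementary abelian, with four orbits of size $p$. Restriction embeds $B_p(G,\Omega)$ in $B(P,\Omega)^{N_G(P)}$. Suppose that $B_p(G,\Omega)\neq0$. We begin with an argument of the kind used in \cite{BLP19} and \cite{OkiA}.

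Take a nonzero coherent pair on $P$. By Lemma \ref{lemcoh} (iv), its commutator pairing has the hyperplane $P_x$ in its radical. So the pairing is trivial and $E$ splits. The extensions of $\chi_x$ to $P$ form an affine line in the character group $\widehat{P}$, with direction $P_x^\perp$. These lines meet pairwise but have no common point. Hence they are coplanar and have at least three directions. The directions span $\widehat{P}$, so $|P|=p^2$.

The $P_x$ are Sylow subgroups of point stabilizers. They are therefore conjugate in $G$ and have equally many fixed points. So the four orbits have four distinct stabilizers $P_1,\dots,P_4$. By Burnside's fusion theorem, $N_G(P)$ permutes them transitively. Also
\[
B(P,\Omega)=\big(\widehat{P}_1\oplus\dots\oplus\widehat{P}_4\big)/\widehat{P}.
\]

An element of $N_G(P)$ normalizing every $P_i$ acts as a scalar on $P$, and as the inverse scalar on $B(P,\Omega)$. The scalar must be $1$. The element then centralizes $P$ and preserves its orbits, so it lies in $P$. Thus $A=N_G(P)/P$ is a transitive subgroup of $S_4$, embedded in $\GL_2(p)$ with no nontrivial scalars. Every four-group in $\GL_2(p)$ contains $-1$, so $A\simeq C_4$. A generator has eigenvalues $\pm1$ and $\sqrt{-1}$, whence $p\equiv1\pmod4$. Since $\bigoplus\widehat{P}_i$ is the regular representation of $A$, the group $B(P,\Omega)^A$ is $\bZ/p\bZ$ if the first eigenvalue is $-1$, and zero otherwise. So $N_G(P)$ is the group of row 2.

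It remains to show $P\lhd G$. By Theorem \ref{thlist} (iii), $G$ is imprimitive. There are no blocks of size $2$ or $4$, since the $p$ fixed points of $P_x$ would be a union of blocks. Take a system of minimal blocks, and let $R\geq P$ be the kernel of the action on it.

If the blocks have size $2p$, then $R$ induces at least $A_{2p}$ on a block, by Theorem \ref{thlist} (ii). Then $(p-1)^2$ divides $|N_R(P):P|$, which is at most $2$. So the blocks have size $p$, and $N_R(P)=P$. By Burnside's transfer theorem, $R$ has a normal $p$-complement. Its orbits have size dividing $p$, so it is trivial and $R=P$.

Conversely, for the group of row 2 we have $B_p(G,\Omega)=B(P,\Omega)^A\simeq\bZ/p\bZ$. From now on $\ell=2$.

\subsection*{(2) $N$ has four orbits}

By Lemma \ref{lemcoh} (iii), $B_2(G,\Omega)\simeq B_2(G,\Omega/N)$. Theorem \ref{thKun} gives row 1, and shows that $B_2=0$ in row 2.

\subsection*{(3) $N$ has two orbits $\Omega_1,\Omega_2$}

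Let $B'$ be the kernel of the restriction $B_2(G,\Omega)\to B_2(N,\Omega_1)$. By conjugation, a class in $B'$ is trivial on $(N,\Omega_2)$ too. The two trivializing characters agree, because $N$ has no nontrivial character. By Lemma \ref{lemcoh} (vi), the class comes from $\Omega/N=\{1,2\}$. It is thus given by two characters $\chi_1,\chi_2$ of the preimage of $G^+$. The quotient $\delta=\chi_1/\chi_2$ is a character of $G^+/N$. It determines the class, by Lemma \ref{lemcoh} (ii). Coherence on $\Omega$ means that
\begin{equation}\label{eqdelta}
\delta=1\ \text{ on }G_{xx'}\quad\text{for all }x\in\Omega_1,\ x'\in\Omega_2.
\end{equation}

\smallskip
(3-1) \emph{$S=N^{\Omega_1}$ is primitive.} Then $S$ is simple, and $N$ is $S\times S$ or $S$. In the first case $N$ is transitive on $\Omega_1\times\Omega_2$. In the second there is a unique $N$-isomorphism $\Omega_1\to\Omega_2$, by Theorem \ref{thlist} (ii). In both cases $G^+$ preserves an orbit of $N$ on $\Omega_1\times\Omega_2$. So $G^+=NG_{xx'}$ for some pair, and $B'=0$ by \eqref{eqdelta}.

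If $N=S\times S$, a coherent class is trivial on the factor which fixes $\Omega_2$ pointwise. By Lemma \ref{lemcoh} (ii) it is then trivial on $(N,\Omega_1)$. Hence $B_2(G,\Omega)=0$.

If $N=S$, then $\Omega\simeq Z\times\{1,2\}$ as a $G$-set, with $Z\simeq\Omega_1$. The embedding $B_2(G,\Omega)\to B_2(N,Z)$ factors through $B_2(G^+,Z)$. By Lemma \ref{lemprim}, $B_2(G,\Omega)$ vanishes unless $G$ is in row 6 or 7. In these rows, $[\eta]\in H^2(G,J_Z)$ pulls back to a nonzero class on $\Omega$. It is coherent because all point stabilizers lie in $G^+$. So $B_2(G,\Omega)\simeq\bZ/2\bZ$.

\smallskip
(3-2) \emph{$N^{\Omega_1}$ is imprimitive.} By Lemma \ref{lemimp}, $B_2(G,\Omega)=B'$, and $G$ has a system $Z=Z_1\sqcup Z_2$ of blocks of size $2$. Suppose that $\delta\neq1$. For $(z,w)\in Z_1\times Z_2$, \eqref{eqdelta} gives $\delta\in\langle\ep_z,\ep_w\rangle$ on $G_{zw}$. Since $\delta$ is trivial on $N$, we obtain the following.

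\smallskip
$(*)$ If $G^+$ preserves the $N$-orbit of $(z,w)$, and $\ep_z,\ep_w$ are both nontrivial on $N_{zw}$, then $\delta=\ep_z\ep_w$ on $G_{zw}$ and $\ep_z=\ep_w$ on $N_{zw}$.

\smallskip
The group $S=N^{Z_1}$ is simple, and $N^Z$ is $S\times S$ or $S$. Suppose that $N^Z\not\simeq C_p$. Then $N$ has one or two orbits on $Z_1\times Z_2$. As $p^2$ is odd, two orbits have different sizes, so $G^+$ preserves every orbit.

We claim that $\ep_z$ is nontrivial on each $N_{zw}$. If there is one orbit, then $N_{zw}$ has odd index in $N_z$, and the claim is clear. If there are two, then $Z_1$ and $Z_2$ are $2$-transitive with the same permutation character. By Lemmas \ref{lemimp} and \ref{lemtwo} (i), $N\cap{\rm Ker}\,\ep_z$ has two orbits on $Z_1$. So it has two orbits on $Z_2$, the same as $N_z$, and the claim follows.

By symmetry and $(*)$, $\ep_z=\ep_w$ on $N_{zw}$ for all $(z,w)$. Every $2$-element of $N$ fixes a point of $Z_2$. So $\ep$ is coherent for $N$ on $Z_1$, contrary to Lemma \ref{lemimp}.

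Hence $N^Z\simeq C_p$, and every $N_{zw}$ is the kernel $V$ of $N\to N^Z$. For $z\in Z_1$, the group $G_z$ has order prime to $p$ and normalizes a $p$-cycle on $Z_2$. So it fixes some $z'\in Z_2$. Since $G^+=NG_z$, we may apply $(*)$. It gives $\ep_z=\ep_{z'}$ on $V$, and $\delta=\ep_z\ep_{z'}$ on $G_z$. By Lemma \ref{lemimp} the first equality determines $z'$. The second then determines $\delta$, so $|B_2(G,\Omega)|\leq2$.

The sets $y=z\cup z'$ form a block system $Y$, and $G^Y$ is solvable because it normalizes $C_p$. Let $R$ be the kernel of $G\to G^Y$. As $\ep_z\neq\ep_{z'}$ on $G_z$, the group $G_y^y$ contains a transposition. It also preserves $\{z,z'\}$, so it is $D_4$. For $w\in Z_2\setminus\{z'\}$, the characters $\ep_z,\ep_w$ are independent on $V$. So $\delta=1$ on $G_{zw}=R\cap G^+$, and $R^y$ contains no transposition. Since $G_y/R$ is cyclic, $R^y$ is regular. Thus $G$ is in row 3.

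Conversely, let $G$ be in row 3. The character $G_y\to G_y^y/R^y\simeq\{\pm1\}$ factors through $G_y/R$, so it extends to a character $\delta$ of $G^Y$. This character is trivial on $N$ and nontrivial on $G^+$. Let $\pi(g)$ be the permutation matrix of $g$ on $\{1,2\}$. Then $g\mapsto\diag(1,\delta(g))\pi(g)$ is a projective monomial representation with invariant $\delta|_{G^+}$. An element fixing $x\in\Omega_1$ and $x'\in\Omega_2$ either lies in $R$ or fixes a block pointwise. So \eqref{eqdelta} holds, and $B_2(G,\Omega)\simeq\bZ/2\bZ$.

\subsection*{(4) $N$ is transitive and not simple}

By Lemma \ref{lemcoh} (vi), $B_2(G,\Omega)$ embeds in $B_2(N,\Omega)$. By Theorem \ref{thlist}, $N$ is imprimitive, and a maximal block has size $2$ or $4$.

\smallskip
(4-1) \emph{$N$ has a system $Z$ of blocks of size $2$, and $S=N^Z$ is primitive.} The blocks are the fixed sets of the groups $N_x$, so $G$ preserves $Z$.

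Suppose that $S$ is $2$-transitive. If $\ep$ were coherent for $N$, it would give a nonzero element of $B_2(N,Z)$. By Lemma \ref{lemprim}, $S=\PSL_2(q)$ and $[\ep]=[\eta]$. Since $q\equiv1\pmod4$, $\eta_z$ is a character of $S_z$, and then $\ep_z=\eta_z$ on $N_z$. This forces $N\simeq S$, a contradiction. So Lemma \ref{lemtwo} (i) gives $B_2(G,\Omega)\simeq B_2(G,Z)$.

Suppose that $S=A_5$. If the relation $\sim$ for $N$ had one class, then $N\simeq\SL_2(5)$, which has no faithful transitive action of degree $20$. So $\sim$ is equality, and Lemma \ref{lemtwo} (ii) gives the same isomorphism.

Lemma \ref{lemprim} now yields the groups of rows 6 and 7 with $N$ transitive.

\smallskip
(4-2) \emph{$N$ has a system $Y$ of blocks of size $4$.} Let $R\neq1$ be the kernel of $N\to S=N^Y$. Let $c\neq0$ be a class in $B_2(G,\Omega)$, given by $(E,\chi)$.

\smallskip
\emph{Step 1. If $Z$ is an $N$-invariant system of blocks of size $2$ refining $Y$, then the kernel $M$ of $N\to N^Z$ has order at most $2$.}

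We work with $N$ in place of $G$. Suppose that $|M|>2$. Then the classes of $\sim$ have size $1$ or $2$. Choose $\psi$ as in Lemma \ref{lemtwo} (ii). Since $B_2(N,Z)=0$ by Lemma \ref{lemimp}, $\psi$ is not coherent. So $\psi_z\neq\psi_{z'}$ for some class $\{z,z'\}$.

By \eqref{eqpsi}, $\psi^2$ is coherent. Hence some character $\nu$ of $E$ restricts to all the $\psi_z^2$. The transfer of $\psi$ agrees with $\nu^p$ on $\mu$, and therefore on $E$. On $E_z$ this reads $\psi_{z'}\psi_z^{2p-1}=\psi_z^{2p}$. So $\psi_{z'}=\psi_z$, a contradiction.

\smallskip
\emph{Step 2. $R$ is not central in $N$, and $R^y$ is $V_4$, $A_4$ or $S_4$ for $y\in Y$.}

Suppose that $R$ is central. Then it is semiregular, of order $2$ or $4$. The transfer from $N$ to the $2$-part of $N_y^{ab}$ is trivial, and it is the $p$-th power map on $R$. So $R\leq[N_y,N_y]$. It follows that $N_y^y=D_4$ with centre $R^y$, and that $S_y$ has a quotient $V_4$. But $S_y^{ab}$ is cyclic for all the groups in Theorem \ref{thlist} (i).

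So $R$ is not central. In particular $|{\rm Aut}(R)|$ is divisible by $p$. If $R^y$ were intransitive, Step 1 would give $|R|=2$.

Suppose that $R^y$ is $C_4$ or $D_4$. The orbits of its central involution define a system $Z$. The squares and commutators of $R$ lie in $M$, which has order $2$ and is faithful on each block. So an element of $R$ that is trivial on one block is central in $R$ and has trivial square. It then lies in $M$, and is trivial. Thus $R\simeq R^y$, which has no automorphism of order $p$. This proves Step 2.

\smallskip
\emph{Step 3. A configuration of affine planes.}

Let $V=O_2(N)$. It consists of the elements of $R$ acting on each block within $V_4$, and $V^y=V_4$. Its orbits are the blocks, so $G$ preserves $Y$. We write $\widehat{V}$ additively. For $x\in y$ put $U_y=V_x^\perp\leq\widehat{V}$. The $U_y$ have dimension $2$ and span $\widehat{V}$. They are distinct: otherwise they all coincide, $V$ has order $4$ and is central, and $R=V$.

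By Lemma \ref{lemcoh} (iv), the commutator pairing of $E$ on $V$ has every $V_x$ in its radical. The radical thus has index at most $2$, so the pairing is trivial. Hence $c$ is trivial on $(V,y)$, and by Theorem \ref{thKun} it is trivial on $(G_y,y)$. So $c$ comes from a pair $(E,\psi)$ on $Y$. As $|Y|$ is odd, $E$ splits, and we regard $\psi_y$ as a character of $G_y$.

Let $\Pi_y=\psi_y|_V+U_y$ be the set of extensions of $\chi_x|_{V_x}$ to $V$. By coherence, \emph{the affine planes $\Pi_y$ meet pairwise}. They are permuted by $G$, and \emph{$G_y$ fixes the point $\psi_y|_V$ of $\Pi_y$}.

\smallskip
\emph{Step 4. We have $R=V$. If the $\Pi_y$ have a common point, then $|V|=8$, $S=\GL_3(2)$ and $\Pi_y=U_y$.}

Suppose that there is a common point. There are at most two, so $N$ fixes one of them, say $\nu$. Then $\nu$ and $\chi_x$ define a character of $N_y=VN_x$. These characters agree on the groups $VN_{xx'}$ for $x\in y$ and $x'\in y'$. Since $B_2(N,Y)=0$ and $c|_N\neq0$, we must have $N_{yy'}\neq VN_{xx'}$ for some $y\neq y'$. In that case $V$ is intransitive on $y\times y'$, that is, $U_y\cap U_{y'}\neq0$.

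If $R^y\neq V_4$, the $U_y$ are distinct nontrivial irreducible $R$-modules. Then they meet trivially and $\widehat{V}^R=0$. So $0$ lies in every $\Pi_y$, contrary to the last paragraph. Hence $R=V$.

Assume again that there is a common point. Then $N_{yy'}\neq V$, so $S$ is $2$-transitive, and any two of the $U_y$ meet nontrivially. Hence they contain a common vector $u\neq0$, or they span a space of dimension $3$. In the first case ${\rm Ker}\,u$ is normal in $N$, has order at least $4$, and has orbits of size $2$. This contradicts Step 1. So $|V|=8$, $S=\GL_3(2)$ and $\nu=0$.

\smallskip
\emph{Step 5. The case with no common point.}

Let $\sigma\in N$ have order $p$, and put $\Pi=\Pi_y$. No point of $\Pi$ is fixed by $\sigma$. For each $i\not\equiv0\pmod p$, the plane $\Pi$ contains an ordered pair $(\alpha,\sigma^i\alpha)$, and the pair determines $i$. There are only $12$ ordered pairs, so $p\leq13$. Moreover, if $p>7$, then $\Pi$ lies in one orbit of $\sigma$.

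The four points of $\Pi$ have sum zero. If they lie in one orbit, then a polynomial of degree less than $p$ with four terms has a common factor with $1+t+\dots+t^{p-1}$ over $\bF_2$. This is impossible for $p=5,11,13$, where the latter polynomial is irreducible.

Every $3$-subset of $\bZ/5\bZ$ is an arithmetic progression. Every $4$-subset of $\bZ/7\bZ$ contains a translate of $\pm\{1,2,4\}$, and these translates are the only $3$-subsets with six different differences. After replacing $\sigma$ by a power, we are therefore in one of three cases:
\begin{itemize}
\item[(a)] $p=5$ and $\Pi=\{\alpha,\sigma\alpha,\beta,\sigma^2\beta\}$, with $\alpha,\beta$ in different orbits;
\item[(b)] $p=5$ and $\Pi\supset\{\sigma^{-1}\alpha,\alpha,\sigma\alpha\}$;
\item[(c)] $p=7$ and $\Pi\supset\{\sigma\alpha,\sigma^2\alpha,\sigma^4\alpha\}$.
\end{itemize}
In (b) and (c), $U_y\leq(\sigma-1)\widehat{V}$. So $\widehat{V}=(\sigma-1)\widehat{V}$, and $\alpha$ generates this $\bF_2[\sigma]$-module. Thus $|V|=16$ in (b), and $|V|=8$ or $64$ in (c). The set $I=\{i\mid\sigma^i\alpha\in\Pi\}$ is $\{-1,0,1\}$ in (b), and $\{1,2,4\}$ if $|V|=64$. If $|V|=8$, then $\sigma+\sigma^2+\sigma^4\neq0$ because $0\notin\Pi$. So $\sigma$ has minimal polynomial $t^3+t^2+1$, and $I=\{0,1,2,4\}$.

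Let $V'$ be the kernel of $G\to G^Y$, and suppose that $V'$ centralizes $V$. Then $V'$ acts on each block as $V_4$. It has its own planes $U'_y$ and $\Pi'_y$, and the argument above applies to them. In cases (b) and (c) for $\Pi'_y$, it gives $V'=[V',\sigma]\leq V$. In case (a), $U'_y$ meets $(\sigma-1)\widehat{V'}$ nontrivially, so $|V':[V',\sigma]|\leq2$. Therefore:

\smallskip
$(**)$ If $V'$ centralizes $V$, then $V'=V$, except possibly in case (a), where $|V':V|\leq2$.

\smallskip
\emph{Step 6. The case $S=C_p$.}

By Step 4 there is no common point. Also $V=[V,\sigma]$, since $N$ has no nontrivial character. In case (a) the zero sum gives $\alpha=(1+\sigma)\beta$, so $\widehat{V}\simeq\bF_{16}$.

The action of $V'$ on $\widehat{V}$ commutes with $\sigma$ and fixes a generator of the module. Indeed, it fixes $\psi_y|_V\neq0$, which suffices if $\widehat{V}$ is irreducible. If $|V|=64$, it fixes the unique point of $\Pi\cap\sigma\Pi$. So $V'$ centralizes $V$. Write $G/V'=C_p\rtimes C_e$ with $C_e=G_y/V'$.

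In case (a), an element of $C_e$ inverting $\sigma$ would interchange $\alpha$ with $\sigma\alpha$ and $\beta$ with $\sigma^2\beta$. It would fix no point of $\Pi$, so $e=1$. The pair $(\widehat{V},\Pi)$ is unique up to isomorphism, so there is at most one permutation group $N$. In the group of row 9, distinct elements of $H$ are not conjugate, so all four characters of $H$ are coherent. Its $U_y$ meet trivially, which excludes (b). So $N$ is this group, and $B_2(N,\Omega)\simeq(\bZ/2\bZ)^{\oplus2}$.

If $G\neq N$, then $G=N\times C_2$ by $(**)$. The centralizer of $N$ in ${\rm Sym}(\Omega)$ is $\bF_{16}/\bF_4$, and $\bF_4^\times$ permutes its involutions transitively. So $G$ is the group of row 10. Let $(u,t)$ and $(u+s,t)$ be distinct elements of $H$, so that $s\in\bF_4^\times$. Since $(u+s)^5=u^5+st+s^2$, they are conjugate exactly when $s=t=1$. The coherent characters are thus the four that are trivial on $(1,0)$. Two of them extend to $G$, so $B_2(G,\Omega)\simeq\bZ/2\bZ$.

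In cases (b) and (c), $V'=V$. The group $C_e$ acts on $I$ by affine maps. So $e\mid2$ in (b) and $e\mid3$ in (c), and $C_e$ fixes $\alpha$. The normalizer of $\langle\sigma\rangle$ is a complement to $V$. Moreover $H^1(C_e,V/V_x)=0$, since for $e=2$ the module $V/V_x$ is free. So $H$ is conjugate to $V_x\rtimes C_e$, and the permutation group $G$ is determined by $(p,|V|,e)$. This leaves at most six groups, and they are realized by the six solvable groups of row 11, as we now check.

The eigenvalue character $\chi$ is coherent for $W_7$, because no two of the $28$ lines are orthogonal. It is coherent for $W_5$ too. Indeed, $\chi_x(g)$ is the product of the entries of $g$ on the triple of $x$; an element preserving two triples is diagonal; and any two triples meet. In all six groups $\chi$ is nontrivial on $V_x$, so $[\chi]\neq0$, and $\Pi$ is as in (b) or (c).

There is no other nonzero class. If $|V|=8$, then $|V_x|=2$. Otherwise, a coherent character of $V_x$ is trivial on the subgroup of index $2$ supported off the triple of $x$. For $p=5$, compare the conjugate sign changes on $\{4,0,1,2\}$ and $\{3,4,0,1\}$. For $p=7$, compare $\{5,6\}$ with $\{6,0\}$, $\{3,5\}$ with $\{5,0\}$, and $\{3,6\}$ with $\{0,3\}$.

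\smallskip
\emph{Step 7. The case where $S$ is not abelian.}

Suppose first that there is no common point, so that $S$ is $A_5$, $A_7$ or $\GL_3(2)$. The group $S_y$ acts on $\Pi_y$ through $S_3$. For $A_5$ and $A_7$, the kernel of this action is transitive on $Y\setminus\{y\}$, so a point of $\Pi_y\cap\Pi_{y'}$ would be common to all the planes. Hence $S=\GL_3(2)$. If $|V|=8$, then $S_y$ is the stabilizer of $U_y$ and fixes only $0$, which is again a common point. So $|V|=64$.

In this case and in the case of Step 4, $Y$ is the set of lines of a $G$-invariant Fano plane. Its points $a$ correspond to seven vectors $\alpha_a$ spanning $\widehat{V}$, and
\[
\Pi_y=\{\alpha_a,\alpha_b,\alpha_c,\alpha_a+\alpha_b+\alpha_c\}\quad\text{for }y=\{a,b,c\}.
\]
So $G^Y=S$, and $V'$ centralizes $V$. If $|V|=64$, then $V'=V$ by $(**)$. If $|V|=8$, the point of $\Pi'_y$ above $0$ is a character of $V'/V$. It is fixed by $G=NV'$, so it is common to all the $\Pi'_y$. As in Step 4, the $U'_y$ then meet pairwise nontrivially. They have no common nonzero vector, so $|V'|=8$. Thus $G=N$ in both cases.

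Next, $|B_2(N,\Omega)|\leq2$. If $|V|=8$, this is because $\psi_y$ is a character of $S_y\simeq S_4$. If $|V|=64$, then by Step 4 every nonzero class stays nonzero on $V\rtimes C_7$, and Step 6 applies. In particular $\chi^2=1$.

Let $\Lambda$ be the real representation of $N$ induced from $\chi$, with orthonormal basis $(f_x)$. Let $\Lambda_y$ be the span of the $f_x$ with $x\in y$. It is the sum of four eigenlines for $V$, with characters in $\Pi_y$, and each is spanned by a vector $\sum_{x\in y}\pm f_x$. For $a\in y$, let $\theta_{a,y}$ be the character of $N_a\cap N_y$ on the $\alpha_a$-line. The fourth line affords a character of $N_y$ extending $\chi_x$, which we take as $\psi_y$.

Let $y\cap y'=\{a\}$. Coherence gives a nonzero $N_{yy'}$-linear map $\Lambda_y\to\Lambda_{y'}$. Here $\Pi_y\cap\Pi_{y'}$ is $\{\alpha_a\}$ or $\{0,\alpha_a\}$. The map kills the fourth line, since otherwise $\psi$ would be coherent on $Y$ and $c$ would vanish. Therefore $\theta_{a,y}=\theta_{a,y'}$ on $N_{yy'}$. Apply Lemma \ref{lemcoh} (iii) to the three lines through $a$. It shows that the $\theta_{a,y}$ extend to a character $\theta_a$ of $N_a$, which is real as the index is $3$.

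Inducing $\theta_a$, we get an action of $N$ on $\bR^7$ by signed permutations. By Frobenius reciprocity there is an equivariant map $\Lambda\to\bR^7$ which kills the fourth lines and sends the unit vectors of the $\alpha_a$-lines to $\pm2e_a$. It sends $f_x$ to $\pm e_a\pm e_b\pm e_c$. The group $V$ permutes the four lines of this form over $y$ transitively. So $\Omega$ is identified with the $28$ lines, the perfect group $N$ with a subgroup of $W_7$, and $\chi$ with the eigenvalue character.

If $|V|=64$, then $N=W_7$. If $|V|=8$, then $V$ consists of the sign changes that are even on every triple, and $N/V$ is a complement in $W_7/V\simeq\bF_2^3\rtimes\GL_3(2)$. There are two classes of complements, since $H^1(\GL_3(2),\bF_2^3)\simeq\bF_2$. The permutation matrices give one of them, and there $\chi=1$. The group $W_7^\circ$ preserves a $3$-form $\sum\pm e_a\wedge e_b\wedge e_c$, summed over the triples. So on $W_7^\circ$, $\chi_x(g)$ is the sign of the permutation induced by $g$ on the triple of $x$, and $\chi\neq1$. Hence $W_7^\circ$ gives the other class. This completes row 11.

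\subsection*{(5) $N$ is transitive and simple}

Again $B_2(G,\Omega)$ embeds in $B_2(N,\Omega)$. We first list the imprimitive possibilities for $N$.

If $N$ has blocks of size $2$ with primitive quotient, then a block stabilizer has a subgroup of index $2$. By Theorem \ref{thlist} (ii), $N$ is $\PSL_2(2p-1)$ acting as in row 5, or $A_5$ acting as in row 8.

If $N$ has blocks of size $4$, then $N_y$ has a transitive action of degree $4$. By Theorem \ref{thlist} (i), $N=\PSL_d(r)=\SL_d(r)$, where $\gcd(d,r-1)=1$ because $p$ is prime. For $d=2$ this forces $r=4$, which is row 8 again. For $d\geq3$ we have $N_y\simeq\bF_r^{d-1}\rtimes\GL_{d-1}(r)$. This gives $\PSL_3(2)$ with $H=S_3$, or $\PSL_3(3)$ on flags, or else $r\equiv1\pmod4$ and $\Omega=(\bF_r^d\setminus0)/\bF_r^{\times4}$. In the last case the Schur multiplier is trivial, and the elements $\diag(\lambda,1,\lambda^{-1},1,\dots,1)$ show that every coherent character is trivial.

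We go through the remaining groups and those of Theorem \ref{thlist} (iii).

\smallskip
(5-1) For $A_{4p}$ use Lemma \ref{lemcoh} (v). For $\PSL_2(4p-1)$, Lemma \ref{lemprim} (i) gives row 4.

\smallskip
(5-2) Let $N=\PSL_2(q)$, $q=2p-1$, act on $(\bF_q^2\setminus0)/\bF_q^{\times2}$. Its normalizer in ${\rm Sym}(\Omega)$ is $\GaL_2(q)/\bF_q^{\times2}$. As in Lemma \ref{lemprim} (i), the only nonzero class that can be coherent is given by $\chi_x(g)=\lambda^{(q-1)/4}$, where $gu=\lambda u$ and $u$ represents $x$.

Modulo $\SL_2(q)$, an element over $G$ has the form $\diag(1,\lambda)\phi$ with $\phi(t)=t^r$. It fixes the points represented by $e_1$ and $te_1$, for $t$ a nonsquare. Coherence therefore forces $r\equiv1\pmod4$. The determinant modulo fourth powers is then a homomorphism to $C_4$. If $\lambda$ is a square, the element also fixes the point $e_2$, and coherence forces $\lambda$ to be a fourth power. So the homomorphism is trivial, and $G$ is in row 5. Conversely, for $G$ in row 5 the same two comparisons prove coherence, since $\SL_2(q)$ is $2$-transitive on the projective line.

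\smallskip
(5-3) Let $N=A_5$ with $N_x=C_3$. The only nonzero class has $[E,E]=\SL_2(5)$, and it is coherent because the stabilizers have odd order.

If $G\neq N$, then $H$ contains an involution $g$. The centralizer of $N$ is semiregular, so $g$ acts on $N$ as an involution $s\in S_5$. Take $h=(1\,2)(3\,4)$ if $s=(1\,2)$, and $h=(1\,3)(2\,4)$ if $s=(1\,2)(3\,4)$. Then $s$ centralizes $h$ but interchanges its two lifts in $\SL_2(5)$. So $B_2(G,\Omega)=0$ by Lemma \ref{lemcoh} (iv). This gives row 8.

\smallskip
(5-4) For $\PSL_3(2)$ and $\PSL_2(8)$ of degree $28$, the extension $E$ splits. This follows from Lemma \ref{lemcoh} (iv) for the first group, and from the trivial multiplier for the second. For these two groups and for $\PGaL_2(8)$, the stabilizer $H$ has twice odd order. Its character of order $2$ is $-1$ exactly on the elements of even order, so it is coherent. This gives row 12.

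The only other overgroup is $\PGL_2(7)$, with $H\simeq S_3\times C_2$. In $H$ an involution of $N$ is a product of two involutions outside $N$, and these are conjugate in $G$. So no extension of the sign character is coherent, and $B_2(G,\Omega)=0$ by Lemma \ref{lemcoh} (vi).

\smallskip
(5-5) The groups $\PSL_3(3)$ and $\PSL_2(16)$ have trivial multiplier. In the first, a Sylow $2$-subgroup of the stabilizer is a four-group whose involutions are conjugate in $N$. In the second, the stabilizer is $A_5$. So $B_2=0$ for both.

The faithful irreducible characters of degree at most $28$ of the double covers of $A_8$ and $\Sp_6(2)$ have degree $8$ or $24$. So $E$ splits for these groups. For $A_8$ on pairs, the stabilizer is $S_6$. The element $(1\,2)(3\,4)$, with its fixed pairs $\{1,2\}$ and $\{5,6\}$, shows that the sign character is not coherent. So $B_2=0$.

For $\Sp_6(2)$ we have $|H^{ab}|=2$. The eigenvalue character on the $28$ lines of $E_7^*$ is coherent, since no two of them are orthogonal. It is nontrivial on every $2$-transitive subgroup. Otherwise $\bR^7$ would contain $28$ distinct unit vectors with all pairwise inner products equal.

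Finally, $\PSU_3(3)$ has trivial multiplier. A character of the stabilizer is a character $\xi$ of $\bF_9^\times$. The two-point stabilizer consists of the matrices $\diag(t,t^2,t^{-3})$. So $\xi$ is coherent if and only if $\xi^4=1$. The field automorphism inverts these characters, so $|B_2|\leq2$ for $\PSU_3(3)\rtimes C_2$. This group is a $2$-transitive subgroup of $\Sp_6(2)$, so equality holds. We have obtained rows 13 and 14, and the proof is complete.\qed

\section{Proof of Theorem \ref{thmain2}}\label{S6}

By Theorem \ref{thred}, we must decide when a class vanishes on a subgroup $D\leq G$. An $\ell$-primary class vanishes on $D$ if and only if it vanishes on a Sylow $\ell$-subgroup of $D$.

(b) In Section \ref{S5} we showed that the functions of Table $2$-$2$ give $B(\widetilde{G},\Omega)=B(G,\Omega)$. By Section \ref{S3} and Lemma \ref{lemcoh} (ii), the class of $\chi$ vanishes on $D$ exactly when $\chi$ agrees with a character of the preimage of $D$.

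(a) Row 1 follows from Theorem \ref{thKun} and Lemma \ref{lemcoh} (iii), applied to $D$. In rows 2, 4 and 8, the relevant Sylow subgroup of $G$ is $C_p\times C_p$ or $V_4$. The class is nonzero on it, and its proper subgroups are cyclic. In row 12, $\chi=-1$ on all involutions, so the class is nonzero on every four-group. Every noncyclic $2$-subgroup of these groups contains a four-group.

In row 3, let $D$ be a $2$-group. It fixes a block $y=z\cup z'$, and $\delta=\ep_z\ep_{z'}$ on $G_y\cap G^+$. So on $G_y$ the class is pulled back from the monomial representation induced from $\ep_z$. An element of $D$ which has fixed points, but none in $y$, lies in $R\cap G^+$ and acts on $y$ as the central involution $\iota$ of $D_4$. Hence the class on $D$ is given by the function which is $1$ on the elements fixing a point of $y$, and $-1$ on the other elements with a fixed point.

If there is no element of the second kind, the class vanishes. Otherwise an extending character is the same as a character of $D^y$ which is $-1$ on $\iota$ and $1$ on transpositions. If $D^y$ contains a transposition, then $\iota$ is a product of two transpositions in $D^y$, and no such character exists. If not, $D^y$ is abelian and one exists.

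Finally, $g\in D$ induces a transposition on $y$ if and only if $|\Fix(g)|=2$. Given such a $g$, an element $h\in D$ is of the second kind if and only if $|\Fix(h)|\geq4$ and $\Fix(g)\cap\Fix(h)=\emptyset$.\qed

\section{Proof of Theorem \ref{thmain3}}\label{S7}

The condition is necessary, since $[K:\bQ]$ annihilates $\bQ^\times/N_{K/\bQ}K^\times$. For the converse we use the following lemma. Its method comes from the constructions for $\ell$-groups of Scoppola \cite{Sco91} and of Malestein and Putman \cite{MP19}.

\begin{lemma}\label{lemFW}
For every finite group $\Gamma$ there are a finite extension $\Gamma'\to\Gamma$ whose kernel is an $\ell$-group, a prime $r\neq\ell$, and a nonzero finite $\bF_r[\Gamma']$-module $W$, such that an $\ell$-element of $\Gamma'$ with nontrivial image in $\Gamma$ fixes no nonzero vector of $W$.
\end{lemma}

\begin{proof}
Write $\Gamma=F/F_1$ with $F$ free of finite positive rank. Let $\mathfrak{a}$ be the augmentation ideal of $\bF_\ell[F_1]$, and let $s$ be a power of $\ell$ with $s\geq\dim\mathfrak{a}/\mathfrak{a}^2$. Put $F_j=\{f\in F_1\mid f-1\in\mathfrak{a}^j\}$ and $\Gamma'=F/F_{s+1}$. The map $f\mapsto f-1$ embeds $F_s/F_{s+1}$ in $\mathfrak{a}^s/\mathfrak{a}^{s+1}\simeq(\mathfrak{a}/\mathfrak{a}^2)^{\otimes s}$.

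Embed $\mathfrak{a}/\mathfrak{a}^2$ in $\bF_{\ell^s}$. The norm to $\bF_\ell$ is a form of degree $s$. So there is a linear form $\Psi$ with $\Psi(u^{\otimes s})\neq0$ for all $u\neq0$. Since $f^s-1=(f-1)^s$, we get $f^s\in F_s$ and $\Psi(f^s)\neq0$ for every $f\in F_1\setminus F_2$.

Let $g\in F$ have order $\ell$ modulo $F_1$. The map $F_1\langle g\rangle\to\bZ/\ell\bZ$ with kernel $F_1$ lifts to $\bZ/\ell^2\bZ$, because $F_1\langle g\rangle$ is free. The lift restricts to a homomorphism $F_1\to\ell\bZ/\ell^2\bZ$ which is nonzero on $g^\ell$. So $g^\ell\notin F_2$, and $\Psi(g^{\ell s})\neq0$.

Thus each $\ell$-element with nontrivial image in $\Gamma$ has a power in $F_s/F_{s+1}$ on all of whose conjugates $\Psi$ is nonzero. Choose $r\equiv1\pmod\ell$ and $\zeta\in\bF_r^\times$ of order $\ell$. Let $W$ be induced from the character $\zeta^\Psi$ of $F_s/F_{s+1}$.
\end{proof}

Write $\mathcal{A}=\bigoplus_{j=1}^m\bZ/d_j\bZ$, where each $d_j$ divides $d_0=\ell^a$. We construct solvable groups $G_i$ and transitive $G_i$-sets $Y_i$ of size prime to $\ell$. Let $G_{-1}=1$ and let $Y_{-1}$ be a point. Given $G_{i-1}$, apply Lemma \ref{lemFW} to $\Gamma=G_{i-1}$, and put
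\[
G_i=\mu_{d_i}^W\rtimes(W\rtimes\Gamma'),\qquad Y_i=W\times Y_{i-1}.
\]
Here $\mu_{d_i}^W$ is the group of functions from $W$ to the $d_i$-th roots of unity, and it acts trivially on $Y_i$. The stabilizer of $y=(w,\bar y)$ has characters $\theta_{0,y},\dots,\theta_{i,y}$. The last is the coordinate at $w$, and the others are inflated from the stabilizer of $\bar y$ in $G_{i-1}$.

Put $\lambda_y=\prod_j\theta_{j,y}$. Let $\mathcal{C}_i$ be the group of equivariant families $\psi=(\psi_y)$ of characters of the stabilizers such that $\psi_y=\psi_{y'}$ on ${\rm Ker}\,\lambda_y\cap{\rm Ker}\,\lambda_{y'}$ for all $y,y'$. We prove three statements by induction on $i$.

\smallskip
(1) \emph{For each $\ell$-element $g$, there is at most one $j$ for which $\theta_{j,y}(g)$ depends on the fixed point $y$ of $g$.}

If $g$ has trivial image in $\Gamma$, then $\theta_{j,y}(g)=1$ for $j<i$. Otherwise $g$ fixes at most one point of $W$, so $\theta_{i,y}(g)$ is constant, and induction applies. It follows that every $\theta_j$ lies in $\mathcal{C}_i$.

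\smallskip
(2) \emph{For each $j$ there is an element $g$ with fixed points $y,y'$ such that $\theta_{j,y}(g)/\theta_{j,y'}(g)$ has order $d_j$, and the other such ratios are $1$.}

For $j=i$, take $g$ in $\mu_{d_i}^W$. For $j<i$, lift to $\Gamma'$ the element given by induction, and use points with $w=0$.

\smallskip
(3) \emph{$\mathcal{C}_i$ is generated by the $\theta_j$ and the characters of $G_i$.}

Let $\psi\in\mathcal{C}_i$. On $\mu_{d_i}^W$ write $\psi_{(0,\bar y)}(b)=\prod_ub(u)^{n(u)}$. Comparison with $\psi_{(w,\bar y)}$ gives $n(u)\equiv n(u-w)\pmod{d_i}$ for $u\neq0,w$. So $n$ is constant on $W\setminus0$. After multiplying $\psi$ by powers of $\theta_i$ and of the character $\prod_ub(u)$ of $G_i$, we may assume that $\psi$ is trivial on $\mu_{d_i}^W$.

Then $\psi$ is a family of characters for $\Gamma'$ acting on $Y_{i-1}$, and it satisfies the condition that defines $\mathcal{C}_{i-1}$. In particular, all its members agree on the kernel of $\Gamma'\to\Gamma$. On that kernel the transfer is $\psi^{|Y_{i-1}|}$, and $|Y_{i-1}|$ is prime to $\ell$. So after multiplying by a character of $\Gamma'$, we may assume that $\psi$ is inflated from $\mathcal{C}_{i-1}$. This proves (3).

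\smallskip
Now let $G=G_m$ and $\Omega=G/{\rm Ker}\,\lambda_y$. By (2), $\lambda_y$ has order $\ell^a$, so $|\Omega|=\ell^a|Y_m|$. The stabilizer of a fibre of $\Omega\to Y_m$ induces a cyclic group on that fibre. So every class in $B_\ell(G,\Omega)$ comes from a pair on $Y_m$, and its extension splits because $\ell\nmid|Y_m|$. Hence $B_\ell(G,\Omega)$ is the quotient of $\mathcal{C}_m$ by $\lambda$ and the characters of $G$. By (2) and (3),
\[
B_\ell(G,\Omega)\simeq\Big(\bigoplus_{j=0}^m\bZ/d_j\bZ\Big)\Big/\langle(1,\dots,1)\rangle\simeq\mathcal{A}.
\]

Every finite solvable group is the Galois group of an extension of $\bQ$ whose decomposition groups are all cyclic; Sonn \cite{Son08} deduces this from the proof of Shafarevich's theorem. Apply it to $G^\Omega$, and let $K$ be the fixed field of a point stabilizer. By Theorem \ref{thred}, $\Sha(R^{(1)}_{K/\bQ}(\bG_m))$ is dual to $B(G,\Omega)$, so its $\ell$-primary part is isomorphic to $\mathcal{A}$.\qed

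\end{document}
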